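\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rad}{Rad}
\newcommand{\cT}{\mathcal{T}}

\title{Groups without Abelian Normal Subgroups Have\\ Bounded Weisfeiler--Leman Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that the finite groups without Abelian normal subgroups have bounded Weisfeiler--Leman dimension. Grochow \& Levet identified these groups with $O(1)$ pebbles in Hella's $2$-ary game and asked about the ordinary $1$-ary game, where the best known bound was $O(\log\log n)$ for groups of order $n$.

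Our main result is that neither $2$-ary quantifiers nor counting is needed. Each such group is defined up to isomorphism by a first-order sentence with $O(1)$ variables and quantifier depth $O(\log\log n)$, and this depth is optimal. It follows that their isomorphism problem is in $\mathsf{FOLL}$, improving the previous bound of $\mathsf{AC}^3$. The main step is to define every edge-colored graph on $k$ vertices by a monadic second-order sentence with $O(1)$ variables and depth $O(\log k)$. We also lower the cost of the $2$-ary game from $7$ pebbles and $7$ rounds to $3$ pebbles and $2$ rounds.
\end{abstract}

\section{Introduction}

Descriptive complexity measures a finite structure by the logical resources needed to specify it. For isomorphism problems, the main resources are the number of variables and the quantifier depth. In first-order logic with counting, these correspond to the dimension and the number of rounds of the Weisfeiler--Leman (WL) algorithm, and to the pebbles and rounds of a bijective pebble game \cite{IL,CFI,Hella96}. Cai, F\"urer, \& Immerman \cite{CFI} proved that no fixed dimension suffices for graphs. The corresponding theory for groups was begun by Brachter \& Schweitzer \cite{BS}.

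A natural test case is the class of groups without nontrivial Abelian normal subgroups, called \emph{semisimple} or \emph{Fitting-free}. These are exactly the quotients of finite groups by their solvable radicals. Their isomorphism problem is in $\mathsf{P}$ \cite{BCGQ,BCQ}, by an algorithm that computes with cosets of permutation groups. It has been open whether WL of fixed dimension can do the same job.

Grochow \& Levet \cite{GL23} obtained a constant bound in a stronger model, the $2$-ary game of Hella \cite{Hella89,Hella96}. They showed that $9$ pebbles and $O(1)$ rounds identify every semisimple group, and later that $7$ pebbles and $7$ rounds suffice \cite{GL25}. They also asked for the ordinary WL dimension of these groups. Brachter \cite{Brachter} bounded it by $O(\log\log n)$. Grochow, Johnson, \& Levet \cite{GJL} proved the same bound without counting, and gave an $\mathsf{AC}^3$ isomorphism test. To our knowledge, these are the best previous results.

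\medskip\noindent\textbf{Main Results.} We show that the dimension is bounded, even without counting.

\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ with the following property. For every semisimple group $G$ of order $n$, there is a first-order sentence with $K_0$ variables and quantifier depth $O(\log\log n)$ that holds in a finite group $H$ if and only if $H\cong G$. In particular, semisimple groups have bounded Weisfeiler--Leman dimension.
\end{theorem}

Both resources are optimal up to constant factors.

\begin{proposition}\label{prop:lower}
For infinitely many $n$, there are two non-isomorphic semisimple groups of order $n$ that can be separated only by first-order sentences of depth $\Omega(\log\log n)$, regardless of the number of variables.
\end{proposition}

Recall that $\mathsf{FOLL}$ is the class of languages decided by uniform circuits of unbounded fan-in, polynomial size, and depth $O(\log\log n)$ \cite{BKLM}.

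\begin{corollary}\label{cor:main}
\begin{enumerate}[label=(\alph*)]
\item Deciding whether two multiplication tables describe isomorphic semisimple groups is in $\mathsf{FOLL}$.
\item For every finite group $G$ of order $n$, the isomorphism type of $G/\rad(G)$ is specified by a first-order sentence about $G$ with $O(1)$ variables and depth $O(\log\log n)$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} uses a much weaker logic than \cite{GL23,GL25}, but more rounds. A separate short argument improves their theorem in its own model.

\begin{theorem}\label{thm:binary}
Let $G$ be semisimple and let $H\not\cong G$ be any finite group. Then Spoiler wins the $2$-ary Version II game with $3$ pebbles in $2$ rounds.
\end{theorem}

\begin{remark}
We do not optimize $K_0$, and we do not determine how many rounds are needed when counting is allowed. Our upper bounds rely on the Classification of Finite Simple Groups, through the results quoted in Section~\ref{sec:prelim}.
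\end{remark}

The socle of $G$ has $k\le\log_2 n$ simple factors, and one group element can encode any set of them. Numbering the factors takes $\log k$ such sets, which is the natural source of a bound of $O(\log\log n)$ variables. We avoid numbering them all. In Section~\ref{sec:monadic}, we show that boundedly many set variables identify every edge-colored graph. In Section~\ref{sec:groups}, we interpret in $G$ an edge-colored graph on the minimal normal subgroups, and show that it determines $G$.

\medskip\noindent\textbf{Further Related Work.} Several of our tools come from earlier work. Pebbling products of generators, so as to put coordinates on all simple factors at once, is the device of \cite{GL23}. The view of a semisimple group as a code over its minimal normal subgroups is from \cite{BCGQ,BCQ}. Our passage from this code to a graph is a non-Abelian version of Babai's use of information sets in \cite{BCGQ}.

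Recursion over subsets underlies Luks's simply exponential algorithm for hypergraph isomorphism \cite{Luks}. That algorithm stores cosets, which a bounded number of set variables cannot do directly. We replace cosets by colorings whose stabilizers are automorphism groups of trees. To construct them we use a theorem of Duyan, Halasi, \& Mar\'oti \cite{DHM}, along with their ideas of separating rows or columns by cardinality and of storing the color of a block on its points. Depth-first search trees were used in monadic logic by Courcelle \cite{Courcelle}. The representation of inner nodes of a tree by leaves is known \cite{Bojanczyk,CGKKK}, and we include a short proof of the version we need. The passage from pebble games to circuits is due to Grohe \& Verbitsky \cite{GV}.

\section{Preliminaries}\label{sec:prelim}

All structures are finite, and our $O(\cdot)$ bounds allow an additive constant.

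\medskip\noindent\textbf{Games.} The \emph{$q$-ary game} is played on groups $G,H$, and Spoiler wins at once if $|G|\ne|H|$. In each round, Spoiler lifts at most $q$ pairs of pebbles and Duplicator chooses a bijection $f\colon G\to H$. Spoiler then places each lifted pair on some $g$ and $f(g)$. In Version I, Spoiler wins if the pebbled map does not respect equality and the relation $xy=z$. In Version II, Spoiler wins if this map does not extend to an isomorphism of the generated subgroups. As in \cite{GL25}, we check this at the end of each round. The convention of \cite{GL23} costs at most $q$ more pebbles and one more round.

The case $q=1$ corresponds to WL. A first-order sentence with $K$ variables and depth $r$ that separates $G$ from $H$ gives Spoiler a win in all of these games with $K$ pebbles and $r$ rounds.

\medskip\noindent\textbf{Formulas.} We place no bound on the length of a formula. A function is \emph{defined} by giving one formula for each of its values. The \emph{width} of a formula is the largest number of free variables in any subformula. A formula of width $K$ can be rewritten with $K$ variables at the same depth.

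We often substitute formulas for the atoms of a template. The depths then add, but the width is only the maximum of the widths, with any parameters counted as free variables of the template. So templates of bounded width may be nested arbitrarily often, provided that boundedly many variables are passed to each.

For fixed $K$, write $(X,\bar a)\equiv_r(X',\bar a')$ if the two tuples satisfy the same formulas of width at most $K$ and depth at most $r$. Over a finite vocabulary there are finitely many $\equiv_r$-classes, each defined by one such formula. If $(X,\bar a)\equiv_{r+1}(X',\bar a')$ and $\bar a$ has fewer than $K$ entries, then every $b$ has a \emph{partner} $b'$ with $(X,\bar a,b)\equiv_r(X',\bar a',b')$.

\medskip\noindent\textbf{Groups.} A permutation group on $D$ is a \emph{giant} if it contains $\Alt(D)$. A coloring of $D$ is \emph{distinguishing} if only the identity preserves it. We use the following published results.
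\begin{enumerate}[label=(G\arabic*)]
\item\label{G:DHM} If a permutation group has a transitive normal subgroup that is a direct product of isomorphic simple groups (Abelian or not), then it is a giant or has a distinguishing coloring with $12$ colors \cite[Thm.~2.8]{DHM}. In particular, this applies to primitive groups.
\item\label{G:BKL} Every non-Abelian simple group $T$ has $7$ generators such that each element is a word of length $O(\log|T|)$ in them and their inverses \cite{BKL}.
\item\label{G:King} Every non-Abelian simple group $T$ is generated by an involution and one further element \cite{King}. Hence $|\Aut(T)|\le|T|^2$.
\item\label{G:chain} Every chain of subgroups of $\Sym(m)$ has length less than $2m$ \cite{Babai}.
\item\label{G:DM} The socle of a $2$-transitive group is either elementary Abelian and regular, or non-Abelian simple (Burnside). A subdirect product of non-Abelian simple groups is a direct product of non-Abelian simple groups (Scott). See \cite[Ch.~4]{DM}.
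\end{enumerate}

\section{Monadic Descriptions of Edge-Colored Graphs}\label{sec:monadic}

A \emph{configuration} $X=(V,c)$ is a set $V$ of points with a coloring $c$ of $V\times V$, in any number of colors. \emph{Monadic} formulas quantify over points and sets of points. Their atoms are $x=y$, $x\in S$, and $c(x,y)=\gamma$. We identify a point with a singleton, and a coloring of $V$ in at most $2^b$ colors with $b$ sets. By repeatedly splitting $S$ in half, we can express $|S|=j$ with bounded width and depth $O(\log j)$.

\begin{theorem}\label{thm:monadic}
There is an absolute constant $K$ such that, for every configuration $X$ on $k$ points and every point $x$, the isomorphism types of $X$ and of $(X,x)$ are defined by monadic formulas of width $K$ and depth $O(\log k)$.
\end{theorem}

\subsection{Colorings with arboreal stabilizers}

\begin{definition}
A \emph{tree on $V$} is a family $\cT$ of nonempty subsets of $V$, called \emph{nodes}, that contains $V$ and all singletons, and in which any two nodes are nested or disjoint. We view it as a rooted tree with leaf set $V$. A group $\Delta\le\Sym(V)$ is \emph{arboreal} if it consists of all permutations that preserve some tree $\cT$ and some coloring $\mu$ of $V$.
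\end{definition}

We may always take $\mu$ to be the coloring by $\Delta$-orbits. The stabilizer in $\Delta$ of a further coloring is again arboreal.

\begin{lemma}\label{lem:arboreal}
Let $\Delta$ be arboreal with tree $\cT$.
\begin{enumerate}[label=(\alph*)]
\item $\Delta$ is also arboreal with a tree of height at most $1+\log_2|V|$.
\item Suppose that $x_i$ and $y_i$ lie in the same orbit for each $i\le t$, and that $d(x_i,x_j)=d(y_i,y_j)$ for all $i,j$, where $d$ is distance in $\cT$. Then some element of $\Delta$ maps every $x_i$ to $y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cT'$ consist of $V$, the singletons, and the nodes that share their $\Delta$-orbit with a sibling. This tree is $\Delta$-invariant. Each node other than the root and the leaves is at most half as large as its parent, which gives the height bound.

Let $h$ preserve $\cT'$ and every orbit on $V$. We show, from the root down, that $U^h\in U^\Delta$ for all $U\in\cT$. This gives $h\in\Delta$. If $U\in\cT'$, take $x\in U$ and $g\in\Delta$ with $x^g=x^h$. Then $U^g$ and $U^h$ are intersecting nodes of equal size, so they are equal. If $U\notin\cT'$, then $U$ is the intersection of its parent with the union of the orbits that meet $U$. The claim for $U$ thus follows from the claim for its parent.

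(b) The case $t=1$ is clear. By induction we may assume that $x_i=y_i$ for $i<t$, and that $x_t$ is not among these points. Let $U$ be the lowest ancestor of $x_t$ containing some $x_i$ with $i<t$. Comparing depths and distances shows that $U$ is also the lowest such ancestor of $y_t$. Let $C,C'$ be the children of $U$ containing $x_t,y_t$, and take $g\in\Delta$ with $x_t^g=y_t$. Then $C^g=C'$. The required element acts as $g$ on $C$, as $g^{-1}$ on $C'$ if $C'\ne C$, and trivially elsewhere.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Gamma=\Aut(X)\ne1$. There are a $\Gamma$-invariant partition $\pi$ of $V$, not all of whose blocks are singletons, and a $12$-coloring $\lambda$, constant on the union of the singleton blocks, such that one of the following holds:
\begin{itemize}
\item[\rm(R)] each element of the stabilizer $\Gamma_\lambda$ that fixes a block fixes it pointwise;
\item[\rm(S)] $\lambda$ is constant, and $\Sym(B)\le\Gamma$ for every block $B$.
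\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be a minimal normal subgroup of $\Gamma$. For each nontrivial $M$-orbit $D$, result \ref{G:DHM} applies to the group induced on $D$ by its stabilizer in $\Gamma$. Suppose that one of these groups has a distinguishing $12$-coloring. Take the $\Gamma$-translates of $D$ as the non-singleton blocks, and give each such a coloring. Then (R) holds.

Otherwise all these groups are giants of degree at least $13$. Then $M\cong\Alt(m)^s$ for some $m\ge13$. Each nontrivial $M$-orbit has size $m$ and is moved by exactly one simple factor of $M$. Call the nontrivial orbits of a factor $T$ its \emph{rows}. Since $\Gamma$ is transitive on the factors, each has the same number $t$ of rows. Divide the points moved by $T$ into $m$ \emph{columns} according to their stabilizers in $T$. As $m\ne6$, each row of $T$ meets each column of $T$ exactly once. The family of all rows is $\Gamma$-invariant, and so is the family of all columns.

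If $t=1$, then $\Alt(D)\le\Gamma$ for each row $D$. On any two points, a transposition of $D$ agrees with some element of $\Alt(D)$, so it preserves $c$. Thus the rows satisfy (S).

If $2\le t\le m$, color the points black and white so that the rows of each $T$ contain $1,2,\dots,t$ black points. An element of $\Gamma_\lambda$ that fixes a column of $T$ normalizes $T$. It therefore fixes each row of $T$, and so fixes the column pointwise. Thus the columns satisfy (R). If $t>m$, exchange the roles of rows and columns.
\end{proof}

\begin{proposition}\label{prop:arboreal}
Every configuration $X$ has a coloring $\chi$ of its points with at most $300$ colors such that $\Aut(X,\chi)$ is arboreal.
\end{proposition}

\begin{proof}
We use induction on $|V|$. The trivial group is arboreal, so we may take $\pi,\lambda$ from Lemma~\ref{lem:step}. Order each block. In case (R), choose the orders so that $\Gamma_\lambda$ preserves them. Define a configuration $\bar X$ on $\pi$ by coloring $(B,B')$ with the matrix $(c(x,y))_{x\in B,y\in B'}$ and the string $\lambda|_B$. In case (S), these colors do not depend on the orders. So $\Gamma_\lambda$ consists of all permutations that preserve $\pi$, induce an automorphism of $\bar X$, and, in case (R), preserve the orders.

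By induction, there is a $300$-coloring $\bar\chi$ of $\pi$ such that $\Aut(\bar X,\bar\chi)$ is arboreal, say with $\bar\cT$ and $\bar\mu$. Let $\Delta$ be its preimage in $\Gamma_\lambda$. Form a tree on $V$ from the singletons and the preimages of the nodes of $\bar\cT$. Color $x\in B$ by $\bar\mu(B)$, by $|B|$, and, in case (R), by its position in $B$. A permutation preserving this tree and coloring preserves $\pi$, since $B$ is the only node of size $|B|$ that contains $x$. It follows that these permutations are exactly the elements of $\Delta$. So $\Delta$ is arboreal.

On a singleton block, let $\chi$ equal $\bar\chi$. On any other block $B$, put $\chi(x)=(\lambda(x),z(x))\in[12]\times[25]$, where the image $z(B)$ is a $2$-element set that encodes $\bar\chi(B)$. This is possible because $12\cdot25=\binom{25}{2}=300$. An automorphism of $(X,\chi)$ preserves $\pi$, hence $\lambda$ and $\bar\chi$. Therefore $\Aut(X,\chi)=\Delta_\chi$, which is arboreal.
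\end{proof}

\subsection{The induction}

We first show how to quantify over sets of nodes of a tree.

\begin{lemma}\label{lem:coding}
Let $\cT$ be a tree on $V$. There are a $5$-coloring of $V$ and an injection $\iota$ from the inner nodes to $V$ such that $\iota(U)=x$ is defined, by one fixed monadic formula, from the coloring and the predicates ``$U\in\cT$'' and ``$|S|\equiv j\pmod 5$.''
\end{lemma}

\begin{proof}
Every element of $\mathbb Z_5$ is a sum of two distinct nonzero elements. Working from the root down, we can therefore give the points weights in $\mathbb Z_5$ so that each inner node has exactly two children of nonzero total weight, and these two weights differ. Call these children \emph{first} and \emph{second}, in order of their weights in $\{1,2,3,4\}$. Put $\iota(U)=x$ if $x$ lies in the second child $U'$ of $U$, and every node $U''$ with $x\in U''\subsetneq U'$ is a first child. This defines a function. It is injective, since $U'$ is the lowest node containing $x$ that is not a first child.
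\end{proof}

Fix a finite set of colors. Take $K$ larger than the width of every template below. These widths, and the constants in our $O(\cdot)$ bounds, do not depend on $K$. Say that $P_b(k,r)$ holds if
\[
(X,A,\bar S)\equiv_r(X',A',\bar S')\quad\Longrightarrow\quad (X[A],\bar S)\cong(X'[A'],\bar S')
\]
whenever $|A|\le k$ and $\bar S$ is a $b$-tuple of subsets of $A$. Here $X[A]$ is the induced configuration. In that case, each such isomorphism type is defined by a formula of depth $r$, namely the disjunction of the $\equiv_r$-classes in which it occurs.

We will prove $P_{10}(k,O(\log k))$. Ten sets can hold a coloring $\chi$ from Proposition~\ref{prop:arboreal} and one more set. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $P_{10}(s,r)$ holds and $|A|\le s$, then each orbit of $\Aut(X[A],\chi)$ on subsets of $A$ is defined from $A,\chi$ with depth $r$. Hence so are its tree and its orbit coloring.
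\end{itemize}

\begin{lemma}\label{lem:more}
$P_{10}(s,r)$ implies $P_{22}(s,r+O(\log s))$.
\end{lemma}

\begin{proof}
Choose $\chi$ for $X[A]$ by Proposition~\ref{prop:arboreal}, ignoring $\bar S$. Let $\cT$ be a tree for its stabilizer of height $O(\log s)$, and let $\mu$ be the orbit coloring. A partner $\chi'$ satisfies $(X[A],\chi)\cong(X'[A'],\chi')$. So the formulas in $(*)$ define a copy $(\cT',\mu')$ on $A'$, and every bijection carrying $(\cT,\mu)$ to $(\cT',\mu')$ is an isomorphism $X[A]\to X'[A']$.

Color the leaves by $\mu$ and by membership in the sets $\bar S$. It suffices to define the isomorphism type of this colored tree. The type of a node is determined by the number of its children of each type. A node has exactly $j$ children of type $\tau$ if and only if some set of size $j$ consists of one point from each such child. By induction on $h$, each type of height $h$ is thus defined with depth $r+O(\log s)+O(h)$.
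\end{proof}

The next lemma combines three smaller instances. It matters that the depth grows only by a constant.

\begin{lemma}[Decomposition Lemma]\label{lem:decomp}
Let $|A|=k\ge16$. Suppose that $P_{10}(3k/4,r)$ holds, and that cardinalities up to $k$ are expressible with depth $r$. Then there are a partition of $A$ into parts of size at most $\sqrt k$, a coloring $\kappa$ of $A$, and a function $F$ such that
\begin{equation}\label{eq:F}
c(x,y)=F(\kappa(x),\kappa(y))\quad\text{whenever $x$ and $y$ lie in different parts.}
\end{equation}
The partition and $\kappa$ are defined from $O(1)$ set parameters with depth $r+O(1)$.
\end{lemma}

\begin{proof}
Split $A$ into three nearly equal sets, and let $A_1,A_2,A_3$ be their complements in $A$. Then $|A_i|\le3k/4$, and any two points lie in a common $A_i$. Choose $\chi_i$ so that $\Delta_i=\Aut(X[A_i],\chi_i)$ is arboreal, with tree $\cT_i$. Let $Z$ be the connected graph obtained from these three trees by identifying leaves that are the same point.

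Take as parameters the sets $A_i$, the colorings $\chi_i$, and the colorings from Lemma~\ref{lem:coding}. A set of vertices of $Z$ is then encoded by four subsets of $A$. A set of edges is encoded by three sets of vertices, namely its lower endpoints in the three trees. Consider a formula of bounded depth about $Z$ that quantifies over sets of vertices and edges and may test their cardinalities. By $(*)$, it translates to a formula about $X$ of depth $r+O(1)$. All definitions below are of this kind.

Take as further parameters a depth-first search tree $D$ of $Z$ and its root. Every edge of $Z$ joins a vertex to one of its $D$-ancestors. Let $R$ be the set of vertices that have more than $\sqrt k$ points of $A$ among their $D$-descendants, counting a vertex as its own descendant. Then $R$ is closed under ancestors. Each component of $Z-R$ is the set of descendants of one vertex outside $R$, so it contains at most $\sqrt k$ points. Our parts are the singletons in $A\cap R$ and the nonempty intersections of $A$ with these components.

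Let $u_1,\dots,u_q$ be the vertices of $R$ with no child in $R$. Their sets of descendants are disjoint, so $q<\sqrt k$. Take as a last parameter a set $Y\subseteq A$ with exactly $j$ points below $u_j$, for each $j$. This defines each $u_j$. Every vertex of $R$ is an ancestor of some $u_j$, and is then singled out by its own number of ancestors. So each vertex of $R$ has a defining formula.

For each $i$ with $x\in A_i$, let $\kappa(x)$ record the $\Delta_i$-orbit of $x$ and the distances $d_i(x,u)$ in $\cT_i$ to all vertices $u\in R\cap\cT_i$. A distance is determined by the least size of a connected set containing both ends, so $\kappa$ is definable. If $x,y\in A_i$ lie in different parts, then the path between them in $\cT_i$ meets $R$. Hence
\[
d_i(x,y)=\min_{u\in R\cap\cT_i}\bigl(d_i(x,u)+d_i(u,y)\bigr).
\]
By Lemma~\ref{lem:arboreal}(b), the values $\kappa(x),\kappa(y)$ determine the $\Delta_i$-orbit of $(x,y)$. So they determine $c(x,y)$.
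\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monadic}]
Put $f(x)=C\log_2(2x)$ for a large absolute constant $C$. We prove $P_{10}(k,f(k))$ by induction. For $k<16$, a formula can list all the points. So let $|A|=k\ge16$, and put
\[
r=\max\{f(3k/4),\ f(2\sqrt k)+C_1\log_2k\}.
\]
Here $C_1$ is an absolute constant, chosen so that Lemma~\ref{lem:decomp} applies and Lemma~\ref{lem:more} gives $P_{22}(2\sqrt k,r)$. We have $f(k)-f(3k/4)=C\log_2(4/3)$ and $f(k)-f(2\sqrt k)\ge(C/4)\log_2k$. It therefore suffices to show that $(X,A,\bar S)\equiv_{r+C_2}(X',A',\bar S')$ implies isomorphism, for an absolute constant $C_2$.

Choose partners for the parameters of Lemma~\ref{lem:decomp}. They define a partition of $A'$ and a coloring $\kappa'$ satisfying \eqref{eq:F} with the same $F$, because this statement has depth $r+O(1)$. Classify the parts by their $\equiv_{r+C_3}$-class together with the parameters, where $C_3$ is a large constant and $C_2$ is larger still. The number of parts in a class is the size of a set that has one point from each of them. These numbers thus agree in $X$ and $X'$, and we can match each part $B$ with a part $B'$ in the same class.

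Fix such a pair. The set $\Lambda_B$ of values of $\kappa$ on $A\setminus B$ is also the set of values of $\kappa'$ on $A'\setminus B'$. The \emph{profile} of $x\in B$ is the function
\[
\gamma\longmapsto\bigl(F(\kappa(x),\gamma),\,F(\gamma,\kappa(x))\bigr)\qquad(\gamma\in\Lambda_B).
\]
Define profiles in $B'$ in the same way. The same profiles occur in $B$ and $B'$, since the same colors do.

\smallskip\noindent\emph{Claim. Some isomorphism $X[B]\to X'[B']$ preserves the sets $\bar S$ and all profiles.}

\smallskip
There are at most $|B|$ profiles. So we can greedily choose $W\subseteq A\setminus B$, with $|W|<|B|$ and $\kappa$ injective on $W$, such that any two distinct profiles differ on $\kappa(W)$. Restrict $\bar S$ to $B\cup W$. By Proposition~\ref{prop:arboreal}, with $\bar S$ and $B$ absorbed into the colors, there is a $\chi$ for which
\[
E=(X[B\cup W],\bar S,B,\chi)
\]
has an arboreal automorphism group. Choose partners $W',\chi'$, and let $E'$ be the corresponding structure. Each $w\in W$ has a unique counterpart $w'\in W'$ with $\kappa'(w')=\kappa(w)$.

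The structure $E$ has at most $2\sqrt k$ points and $20$ sets. Each $w$ is defined by its color. So $P_{22}(2\sqrt k,r)$ gives $E\cong E'$, and also $(E,w_1,w_2)\cong(E',w_1',w_2')$ for all $w_1,w_2\in W$. By Lemma~\ref{lem:arboreal}(b), a single isomorphism $\varphi\colon E\to E'$ maps every $w$ to $w'$. For $x\in B$, equation \eqref{eq:F} shows that the profiles of $x$ and $\varphi(x)$ agree on $\kappa(W)$. They are therefore equal, which proves the claim.

\smallskip
Let $\varphi\colon A\to A'$ be the union of the isomorphisms from the claim. Take $x\in B_1$ and $y\in B_2$, where $B_1\ne B_2$. Then $\kappa'(\varphi y)\in\Lambda_{B_1}$ and $\kappa(x)\in\Lambda_{B_2}$. Since profiles are preserved,
\[
c'(\varphi x,\varphi y)=F(\kappa'(\varphi x),\kappa'(\varphi y))=F(\kappa(x),\kappa'(\varphi y))=F(\kappa(x),\kappa(y))=c(x,y).
\]
So $\varphi$ is an isomorphism, which completes the induction. The theorem is the case $A=V$.
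\end{proof}

\section{Descriptive Complexity of Semisimple Groups}\label{sec:groups}

Let $G$ be a semisimple group of order $n$. In this section, a first-order formula about groups is \emph{short} if it has bounded width and depth $O(\log\log n)$. \emph{Definable} means defined by short formulas, using the parameters chosen so far. We will choose boundedly many parameters in all.

\subsection{Preliminaries}

The socle of $G$ is a direct product of non-Abelian simple groups and has trivial centralizer. Let $\Omega$ be the set of its simple factors, and let $k=|\Omega|\le\log_2n$. The group $G$ acts on $\Omega$ by conjugation, and the orbits correspond to the minimal normal subgroups.

For each isomorphism type $T$ occurring in $\Omega$, fix generators as in \ref{G:BKL}. Fix also a word $w_s$ of length $O(\log n)$ for each $s\in T$. By repeatedly splitting the word in half, we can express $u=w_s(\bar t)$ by a short formula. A \emph{$T$-frame} in a group $H$ is a $7$-tuple $\bar t$ such that:
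\begin{itemize}
\item the map $s\mapsto w_s(\bar t)$ is an injective homomorphism $T\to H$; and
\item each conjugate of its image $S$ either equals $S$ or centralizes $S$.
\end{itemize}
Being a frame is definable, and so is membership in its image.

\begin{lemma}\label{lem:socle}
The group $G$ satisfies the short sentence ``only the identity centralizes the images of all frames.'' Any group $H$ that satisfies this sentence is semisimple, and the images of its frames are exactly the simple factors of $\Soc(H)$.
\end{lemma}

\begin{proof}
Every member of $\Omega$ is the image of a frame, which proves the first statement. In $H$, the distinct conjugates of the image of a frame commute. So they generate their direct product, which is a minimal normal subgroup. Any minimal normal subgroup not of this form would centralize the images of all frames. Hence there is none.
\end{proof}

In any such group, we represent a simple factor by any of its nontrivial elements. We represent a set of factors by an element $z$, which stands for the factors that $z$ does not centralize. Every set arises in this way. Equality, membership, and the conjugation action are definable. Thus a monadic formula about $\Omega$ of bounded width and depth $O(\log k)$, with definable atoms, translates to a short formula.

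\subsection{Ordering the simple factors}

We next order the factors within each orbit. Large alternating groups cannot be handled by colorings alone, and for them we use one group element.

\begin{lemma}\label{lem:cycle}
There is an element $a\in G$ with the following property. Let $M\cong\Alt(m)^s$ be a chief factor of $G$ with $m\ge7$. Let $T$ be a simple factor of $M$, and let $\ell$ be the length of its $\langle a\rangle$-orbit. Then $a^\ell$ induces a cycle of length $m$ or $m-1$ in $\Aut(T)=\Sym(m)$.
\end{lemma}

\begin{proof}
By the Jordan--H\"older theorem, it suffices to treat the factors of one chief series. We go down the series. At the factor $M$ we multiply $a$ by an element of the upper term of $M$, which does not change its action on earlier factors.

Choose one $T$ from each $\langle a\rangle$-orbit of simple factors of $M$. For $t\in T$, we have
\[
(ta)^\ell=t\,(ata^{-1})\cdots(a^{\ell-1}ta^{1-\ell})\,a^\ell.
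\]
The middle terms lie in other simple factors, so they centralize $T$. As $t$ varies, the automorphism induced on $T$ therefore runs through a whole coset of $\Alt(m)$ in $\Sym(m)$. Each coset contains a cycle of length $m$ or $m-1$. The choices for different orbits are independent. Conjugation by powers of the new element gives the property for the other factors in each orbit.
\end{proof}

\begin{proposition}\label{prop:order}
With boundedly many parameters, there is a definable function on $\Omega$ that maps each orbit $O$ bijectively to $[\,|O|\,]$.
\end{proposition}

\begin{proof}
For each orbit $O$, choose a maximal chain of blocks of imprimitivity
\[
O=B_0\supsetneq B_1\supsetneq\dots\supsetneq B_h=\{o\}.
\]
Then $h\le\log_2k$. The translates of $B_j$ are the \emph{nodes of level $j$} of a tree on $O$.

\smallskip\noindent\emph{Defining the trees.} Take as parameters the set of all base points $o$ and the coloring that gives $B_j\setminus B_{j+1}$ the color $j\bmod2$. We claim that $B_{j+1}$ is the only block $B$ with $o\in B\subsetneq B_j$ such that all of $B_j\setminus B$ has color $j\bmod2$. If $j+1=h$, this follows from maximality. Otherwise, $B$ contains $o$ and $B_{j+1}\setminus B_{j+2}$. So the block $B\cap B_{j+1}$ contains more than half of $B_{j+1}$, and hence all of it. Maximality now gives $B=B_{j+1}$.

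Each level thus costs $O(1)$ quantifiers, and the trees are definable. By Lemma~\ref{lem:coding}, boundedly many further parameters define any chosen labeling of the nodes with boundedly many labels.

\smallskip\noindent\emph{Naming the children of a node.} For each inner node $U$, we will define an injective function, the \emph{name}, on its children. Fix a linear order on the possible names. With $O(1)$ more quantifiers, we can then define the rank of a child among its siblings. The ranks of its ancestors give each node a lexicographic number within its level of $O$. At the last level, this is the required function.

Let $U$ have level $j$ and $m$ children. Let $P$ be the primitive group that the stabilizer $G_U$ induces on them. The label of $U$ records which case below applies, so that the same formulas serve all nodes of level $j$ in all orbits. If $m\le12$, we simply give the children distinct labels. So assume $m\ge13$.

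\begin{enumerate}
\item \emph{$P$ is not $2$-transitive.} Label an ordered pair of distinct children. Its $P$-orbit is a definable digraph, neither empty nor complete. The automorphism group of this digraph is primitive and is not a giant. By \ref{G:DHM}, labels give us a definable configuration $X_U$ on the children with no nontrivial automorphism. Name a child $C$ by the isomorphism type of $(X_U,C)$. This is definable by Theorem~\ref{thm:monadic}.

\item \emph{$P$ is $2$-transitive, is not a giant, and has non-Abelian socle.} The socle is transitive, and by \ref{G:DM} and \ref{G:King} it has two generators $x,y$. Label the children with a distinguishing coloring $\lambda$ and with its images $\lambda^x,\lambda^y$. Then $x$ is definable, as the only element of $P$ taking $\lambda$ to $\lambda^x$, and likewise for $y$. The graphs of $x$ and $y$, with one labeled child, form a configuration with no nontrivial automorphism. Proceed as in Case 1.

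\item \emph{$P$ is $2$-transitive with socle $\mathbb F_p^d$.} The socle is the only nontrivial Abelian normal subgroup of $P$. So it consists of the elements that commute with all their conjugates. After we label one child as $0$, vector addition on the children is definable. Label the set of basis vectors $e_1,\dots,e_d$ and the set of partial sums $u_i=e_1+\dots+e_i$, and put $u_0=0$. Then $u_{i+1}$ is the only partial sum $u\ne u_{i-1}$ for which $u-u_i$ is a basis vector. Since $d\le\log_2m$, each $u_i$ is definable. Every vector is a sum of at most $m$ of the $u_i$, with repetitions, so its coordinates are definable. We use them as its name.
\end{enumerate}

In the remaining cases, $P$ is a giant. Let $Q$ and $L$ be the kernels of the actions of $G$ on levels $j$ and $j+1$ of $O$.

\begin{enumerate}[resume]
\item \emph{$Q=L$.} Name a child $C$ by the set of permutations that $G_C$ induces on the nodes of level $j$, which are already numbered. Since $Q\le G_C$, this set determines $G_C$. Distinct children have distinct stabilizers, so their names differ. This definition adds $O(1)$ quantifiers to the numbering of level $j$.

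\item \emph{$Q\ne L$.} Then $Q$ induces a giant on the children of each node of level $j$. By \ref{G:DM}, the derived subgroup $M$ of $Q/L$ is a direct product of $s$ copies of $\Alt(m)$. Exactly one of these moves the children of any given node of level $j$. So $G$ permutes the copies transitively, $M$ is a chief factor, and $sm\le k$.

For a node $C$ of level $j+1$, let $M(C)\cong\Alt(m-1)$ be its stabilizer in the copy that moves it. The map $C\mapsto M(C)$ is $G$-equivariant and is injective on siblings. Call $C$ and $C'$ \emph{linked} if $M(C)=M(C')$. An element of $Q$ fixes $C$ if and only if it normalizes $M(C)$. Conversely, $Q_C$ determines the stabilizer of $C$ in $M$, and hence $M(C)$. So $C$ and $C'$ are linked exactly when $Q_C=Q_{C'}$, which is definable.

Take the element $a$ of Lemma~\ref{lem:cycle} as a parameter. For some $\ell\le s$, the element $a^\ell$ permutes the subgroups $M(C)$, for $C$ a child of $U$, in a cycle of length at least $m-1$. Label a child $C_0$ with $M(C_0)$ on this cycle. Name $C$ by the least $i\le k$ such that $C$ is linked to the image of $C_0$ under $a^i$, or by $\infty$ if there is none. Siblings are never linked, and at most one child is named $\infty$. So the names are distinct. They are definable, since powers $a^i$ with $i\le k$ are.
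\end{enumerate}

Only Case 4 uses the numbering of an earlier level, and it adds $O(1)$ to the depth. The total depth is therefore $O(\log\log n)+O(h)=O(\log\log n)$.
\end{proof}

\subsection{Main Results}

Choose a frame for each $S\in\Omega$. For $i\le7$, take as a parameter the product $t_i$ of the $i$th entries of these frames. The $i$th entry for $S$ is definable, as the unique $u\in S$ such that $u^{-1}t_i$ centralizes $S$. Together with Proposition~\ref{prop:order}, this identifies each minimal normal subgroup $N$ with a standard group $T^m$. The element of $N$ with entry $s\in T$ in position $j$, and trivial entries elsewhere, is definable. We call this identification the \emph{coordinates} on $N$.

Let $g_N\in\Aut(T^m)$ be the automorphism that $g\in G$ induces on $N$ in these coordinates. Let $A_N=\{g_N:g\in G\}$. The functions $(g,N)\mapsto g_N$ and $N\mapsto A_N$ are definable, and $g\mapsto(g_N)_N$ embeds $G$ as a subdirect product of the groups $A_N$.

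For each group $A$ that occurs as some $A_N$, fix a chief series $A=A^0\ge A^1\ge\cdots$, continued by trivial groups. Put $V^j=A^j/A^{j+1}$. Fix a representative $\rho_j(\alpha)$ of each coset $A^j\alpha$, with $\rho_j(1)=1$. The \emph{$j$th digit} of $\alpha\in A$ is the image of $\alpha\rho_j(\alpha)^{-1}$ in $V^j$. We write $A_N^j$ and $V_N^j$ when $A=A_N$.

\begin{lemma}\label{lem:digits}
There are sets $J_N\subseteq\{j:V_N^j\ne1\}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Listing the $j$th digit of $g_N$, for all $N$ and all $j\in J_N$, is a bijection from $G$ to $\prod_N\prod_{j\in J_N}V_N^j$.
\item For $j\in J_N$ and $1\ne v\in V_N^j$, let $g(N,j,v)$ be the element whose only nontrivial listed digit is $v$, in position $(N,j)$. These elements generate $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^j=\{g:g_N\in A_N^j\text{ for all }N\}$, a normal subgroup of $G$. Choose a maximal set $I_j$ of subgroups $N$ with $V_N^j\ne1$ such that the map
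\[
\theta_j\colon G^j\to\prod_{N\in I_j}V_N^j
\]
is onto. The kernel of $\theta_j$ is normal in $G$, and $G$ maps onto each $A_N$. So the image of this kernel in any $V_N^j$ is either trivial or everything. A nontrivial image would let us add $N$ to $I_j$. Hence $\ker\theta_j=G^{j+1}$. Put $J_N=\{j:N\in I_j\}$.

Left multiplication by $u\in G^j$ leaves all digits of index less than $j$ unchanged. It multiplies the listed digits of index $j$ by $\theta_j(u)$. So we can obtain any list by fixing one index at a time. If $g,h$ have the same list and $gh^{-1}\in G^j$, then $\theta_j(gh^{-1})=1$, so $gh^{-1}\in G^{j+1}$. Induction gives $g=h$, proving (a).

The same argument, with $h=1$, shows that $g(N,j,v)\in G^j$. Its image under $\theta_j$ has the single nontrivial entry $v$. These elements therefore generate $G^j$ modulo $G^{j+1}$, proving (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
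We have $A_N\le\Aut(T)\wr\Sym(m)$. By \ref{G:King} and \ref{G:chain}, its chief series has length at most $2m\log_2|T|+2m\le3\log_2|N|$. So there are at most $|N|^3$ possibilities for $J_N$. Encode $J_N$ by three elements of $N$, using a code that depends only on $(T,m,A_N)$. Multiplying over all $N$ gives three more parameters. A socle element $z$ has its component in $N$ determined by $z_N$, so $J_N$ is definable from these parameters.

Call $(T,m,A_N,J_N)$ the \emph{type} of $N$. Types and listed digits are now definable, and hence so are the elements $g(N,j,v)$. Define a configuration $X_G$ on the minimal normal subgroups. The color of $(N,N')$ consists of the types of $N$ and $N'$ together with the function
\[
(j,v)\longmapsto g(N,j,v)_{N'}.
\]
This coloring is definable, and $X_G$ has at most $k$ points.

Our sentence says that there exist parameters for which the formulas constructed above have the following properties:
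\begin{enumerate}
\item the sentence of Lemma~\ref{lem:socle} holds;
\item they number each orbit of simple factors bijectively and give each factor a frame, so that they define coordinates;
\item each minimal normal subgroup has one of the types that occur in $G$;
\item distinct elements have distinct lists of digits, and every list with exactly one nontrivial digit occurs;
\item the resulting configuration is isomorphic to $X_G$.
\end{enumerate}
Conditions 1--4 need only $O(1)$ quantifiers on top of short formulas. Condition 5 is short by Theorem~\ref{thm:monadic}. So the sentence is short, and it holds in $G$.

Suppose that it holds in $H$. By conditions 1 and 2, $H$ is semisimple and embeds in the product of its own groups $A_N$. An isomorphism $\sigma\colon X_G\to X_H$ preserves types, so it identifies this product with the one for $G$. It also preserves the functions in the colors. Under this identification, $g(N,j,v)$ therefore equals the element of $H$ indexed by $(\sigma N,j,v)$. Lemma~\ref{lem:digits}(b) now gives $G\le H$. By condition 4 and Lemma~\ref{lem:digits}(a), we have $|H|\le|G|$. Thus $H\cong G$.
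\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) A group is semisimple exactly when no nontrivial element commutes with all its conjugates. This is a first-order condition. For fixed width, the relation $\equiv_{r+1}$ on tuples from two given groups is computed from $\equiv_r$ by uniform $\mathsf{AC}^0$ circuits \cite{GV}. By Theorem~\ref{thm:main}, $O(\log\log n)$ iterations decide isomorphism.

(b) Wilson \cite{Wilson} gave one first-order formula that defines the solvable radical in every finite group. Apply Theorem~\ref{thm:main} to $G/\rad(G)$, and read each equation modulo this formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The simple groups $T_1=\Alt(8)$ and $T_2=\mathrm{PSL}_3(4)$ are non-isomorphic and both have order $e=20160$. Let $m=e^r$, and put $G=T_1^{m+1}\times T_2^m$ and $H=T_1^m\times T_2^{m+1}$. These groups have the same order $n$, and $r=\Theta(\log\log n)$. We give the usual counting strategy for Duplicator in the $r$-round Ehrenfeucht--Fra\"iss\'e game for first-order logic.

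After $i$ moves, classify the direct factors by their isomorphism type and by the $i$-tuple of entries played in them. Duplicator maintains that corresponding classes either have equal size or both have size at least $e^{r-i}$. A move splits each class into $e$ pieces. For classes of equal size, Duplicator copies the split. Otherwise, some piece has size at least $e^{r-i-1}$. Duplicator then copies the sizes of the pieces below this threshold, and gives each other piece at least $e^{r-i-1}$ factors. After $r$ moves, the same classes are nonempty in both groups. So the chosen elements satisfy the same equations.
\end{proof}

\subsection{The 2-ary game}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
By \ref{G:King}, write each $S\in\Omega$ as $\langle x_S,y_S\rangle$ with $y_S$ an involution. Let $x=\prod_Sx_S$.

We first show that any two factors $S,S'$ lie in $\langle x,z\rangle$ for some $z$. If $S=S'$, take $z=y_S$, whose normal closure in $\langle x,z\rangle$ is $S$. Otherwise take $z=y_S\cdot y_{S'}x_{S'}$. The element $y_{S'}x_{S'}$ has order greater than $2$, since $S'$ is not dihedral or cyclic. The projection of $\langle x,z\rangle$ to $S\times S'$ is subdirect. It is not the graph of an isomorphism, because the two components of $z$ have different orders. So it is all of $S\times S'$, and the normal closure of $z$ in $\langle x,z\rangle$ is $S\times S'$.

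In the first round, Spoiler pebbles $x\mapsto x'$. In the second, Spoiler lifts the other two pebbles, and Duplicator chooses $f$. Suppose that Spoiler cannot win in this round. Then for all $g,z\in G$, the map $(x,g,z)\mapsto(x',f(g),f(z))$ extends to an isomorphism $\varphi_{g,z}$ of the generated subgroups. For any word $w$, applying this with $g=w(x,z)$ gives $f(w(x,z))=w(x',f(z))$. Hence $f$ agrees with every $\varphi_{g,z}$ on $\langle x,z\rangle$.

Let $\Sigma$ be the union of the simple factors. Given $u\in S\in\Omega$ and $g\in G$, choose $z$ with $S,S^g\le\langle x,z\rangle$. Then
\begin{equation}\label{eq:conj}
f(u^g)=\varphi_{g,z}(u^g)=f(u)^{f(g)}.
\end{equation}
Only the identity of $G$ centralizes $\Sigma$. Since $f$ is a bijection, \eqref{eq:conj} shows that only $f(1)=1$ centralizes $f(\Sigma)$. By \eqref{eq:conj} again, $f(gh)$ and $f(g)f(h)$ act in the same way on $f(\Sigma)$, so they are equal. Thus $f$ is an isomorphism, a contradiction.
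\end{proof}

\section{Conclusion}

We showed that semisimple groups have bounded Weisfeiler--Leman dimension. Without counting, we determined both the number of variables and the quantifier depth up to constant factors. Some questions remain.

\begin{question}
Proposition~\ref{prop:lower} does not apply when counting is allowed. Do $O(1)$ pebbles and $O(1)$ rounds identify semisimple groups in the $1$-ary Version II game?
\end{question}

\begin{question}
What is the least possible value of $K_0$ in Theorem~\ref{thm:main}? Do two pebbles suffice in Theorem~\ref{thm:binary}?
\end{question}

\begin{question}
Small instances of code equivalence also govern coprime extensions of an Abelian group by an elementary Abelian group. Levet \cite{Levet} records that bounded WL dimension is open for this class. Can Theorem~\ref{thm:monadic} settle it?
\end{question}

\begin{thebibliography}{99}\small

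\bibitem{Babai} L.~Babai. On the length of subgroup chains in the symmetric group. \emph{Comm. Algebra} 14 (1986), 1729--1736.

\bibitem{BCGQ} L.~Babai, P.~Codenotti, J.~A. Grochow, \& Y.~Qiao. Code equivalence and group isomorphism. \emph{SODA} 2011, 1395--1408.

\bibitem{BCQ} L.~Babai, P.~Codenotti, \& Y.~Qiao. Polynomial-time isomorphism test for groups with no Abelian normal subgroups. \emph{ICALP} 2012, 51--62.

\bibitem{BKL} L.~Babai, W.~M. Kantor, \& A.~Lubotzky. Small-diameter Cayley graphs for finite simple groups. \emph{European J. Combin.} 10 (1989), 507--522.

\bibitem{BKLM} D.~A.~M. Barrington, P.~Kadau, K.-J. Lange, \& P.~McKenzie. On the complexity of some problems on groups input as multiplication tables. \emph{J. Comput. Syst. Sci.} 63 (2001), 186--200.

\bibitem{Bojanczyk} M.~Boja\'nczyk. The category of MSO transductions. arXiv:2305.18039.

\bibitem{Brachter} J.~Brachter. \emph{Combinatorial approaches to the group isomorphism problem}. PhD thesis, TU Darmstadt, 2023.

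\bibitem{BS} J.~Brachter \& P.~Schweitzer. On the Weisfeiler--Leman dimension of finite groups. \emph{LICS} 2020, 287--300.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer, \& N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{CGKKK} R.~Campbell, B.~Guillon, M.~M. Kant\'e, E.~J. Kim, \& N.~K\"ohler. CMSO-transductions for tree-like graph decompositions. arXiv:2412.04970.

\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs VIII: Orientations. \emph{Ann. Pure Appl. Logic} 72 (1995), 103--143.

\bibitem{DM} J.~D. Dixon \& B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{DHM} H.~Duyan, Z.~Halasi, \& A.~Mar\'oti. A proof of Pyber's base size conjecture. \emph{Adv. Math.} 331 (2018), 720--747. Numbering as in arXiv:1611.09487.

\bibitem{GJL} J.~A. Grochow, D.~Johnson, \& M.~Levet. On the complexity of identifying groups without Abelian normal subgroups: parallel, first order, and GI-hardness. arXiv:2504.19777.

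\bibitem{GL23} J.~A. Grochow \& M.~Levet. On the descriptive complexity of groups without Abelian normal subgroups (extended abstract). \emph{GandALF} 2023, EPTCS.

\bibitem{GL25} J.~A. Grochow \& M.~Levet. On the descriptive complexity of groups without Abelian normal subgroups. \emph{Log. Methods Comput. Sci.} 21(4:20), 2025. arXiv:2209.13725.

\bibitem{GV} M.~Grohe \& O.~Verbitsky. Testing graph isomorphism in parallel by playing a game. \emph{ICALP} 2006, 3--14.

\bibitem{Hella89} L.~Hella. Definability hierarchies of generalized quantifiers. \emph{Ann. Pure Appl. Logic} 43 (1989), 235--271.

\bibitem{Hella96} L.~Hella. Logical hierarchies in PTIME. \emph{Inform. and Comput.} 129 (1996), 1--19.

\bibitem{IL} N.~Immerman \& E.~Lander. Describing graphs: a first-order approach to graph canonization. In \emph{Complexity Theory Retrospective}, Springer, 1990, 59--81.

\bibitem{King} C.~S.~H. King. Generation of finite simple groups by an involution and an element of prime order. \emph{J. Algebra} 478 (2017), 153--173.

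\bibitem{Levet} M.~Levet. Parallel algorithms for group isomorphism via code equivalence. arXiv:2604.13953.

\bibitem{Luks} E.~M. Luks. Hypergraph isomorphism and structural equivalence of Boolean functions. \emph{STOC} 1999, 652--658.

\bibitem{Wilson} J.~S. Wilson. First-order characterization of the radical of a finite group. \emph{J. Symbolic Logic} 74 (2009), 1429--1435.

\end{thebibliography}

\end{document}
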